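\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gs}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lco}{\operatorname{LC}_0(\R^n)}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Sharp inequalities for mixed integrals]{Sharp Alexandrov--Fenchel and Brunn--Minkowski inequalities for mixed integrals}
\author{Claude}
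\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixed integrals of Milman and Rotem polarize the Lebesgue integral with respect to Minkowski addition of level sets. In this paper we prove Alexandrov--Fenchel and Brunn--Minkowski inequalities for mixed integrals of geometric log-concave functions, in which the functions are neither rearranged nor dilated. The constants are optimal for every choice of reference bodies, and the Alexandrov inequalities of Milman and Rotem are a special case.

We also allow the reference bodies to be replaced by arbitrary geometric log-concave functions. Here our constant is optimal exactly when a divisibility condition holds, and is always within a factor $\sqrt2$ of optimal. In particular, we find the best constant in the quadratic Alexandrov--Fenchel inequality in all even dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Many of the inequalities of classic convexity descend from a single theorem about mixed volumes. To state it, let us call a non-empty compact convex subset of $\R^n$ a body, write $V(K_1,\ldots,K_n)$ for the mixed volume, and write $K[m]$ for $m$ copies of $K$.

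\begin{thm*}[Alexandrov--Fenchel]
For all bodies $A_1,\ldots,A_m$ and every $(n-m)$-tuple of bodies $\mathbf C$,
\begin{equation}\label{eq:AF}
V(A_1,\ldots,A_m,\mathbf C)\ge\prod_{i=1}^m V(A_i[m],\mathbf C)^{1/m}.
\end{equation}
\end{thm*}

Our goal is to find the form that this theorem takes for log-concave functions. Let $\lco$ be the class of upper semicontinuous log-concave functions $f:\R^n\to[0,1]$ which satisfy $f(0)=1$ and vanish at infinity. Such functions are called geometric. For $s>0$ the level set
\[
K_s(f)=\{x:\ f(x)\ge e^{-s}\}
\]
is a body. Milman and Rotem \cite{MR} studied the operations
\[
(f\oplus g)(x)=\sup_y\min\{f(y),g(x-y)\},\qquad(\lambda\odot f)(x)=f(x/\lambda).
\]
They showed that these preserve $\lco$, that $K_s((\lambda\odot f)\oplus g)=\lambda K_s(f)+K_s(g)$, and that the Lebesgue integral is a polynomial with respect to them. Its polarization is the mixed integral
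\begin{equation}\label{eq:mixed}
V(f_1,\ldots,f_n)=\int_0^\infty V\bigl(K_s(f_1),\ldots,K_s(f_n)\bigr)e^{-s}\,ds.
\end{equation}
The quermassintegrals $W_k(f)=V(f[n-k],\one_D[k])$, where $D$ is the Euclidean unit ball, were introduced independently by Bobkov, Colesanti and Fragal\`a \cite{BCF}.

Inequality \eqref{eq:AF} is false for mixed integrals. Two substitutes are given in \cite{MR}. One compares $V(f_1,\ldots,f_n)$ with a mixed integral of rearrangements, and the other holds after the level sets of each $f_i$ have been suitably dilated. For a single function, \cite{MR} also contains a sharp numerical inequality:

\begin{thm*}[Milman--Rotem]
If $f\in\lco$ and $0\le k<j<n$, then
\begin{equation}\label{eq:MR}
\left(\frac{W_k(f)}{W_k(e^{-|x|})}\right)^{\frac1{n-k}}\le\left(\frac{W_j(f)}{W_j(e^{-|x|})}\right)^{\frac1{n-j}}.
\end{equation}
\end{thm*}

This was extended to $\alpha$-concave functions in \cite{MR2}. More recently, mixed integrals were applied to sections and projections by Tziotziou \cite{Tz}, and sumset inequalities for $\oplus$ were proved by Madiman, Manui, Zawalski and Zvavitch \cite{MMZZ}. One can also get a numerical version of \eqref{eq:AF} by comparing a function with one of its level sets. For instance, the estimate $\int f\le\vol(K_n(f))$ of Gorev \cite[Section 3]{Go} gives at once $V(f_1,\ldots,f_n)\ge e^{-n}\prod(\int f_i)^{1/n}$. As far as we know, no sharp extension of \eqref{eq:MR} to several functions has been found.

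In section \ref{sec:AF} we prove such an extension. Fix integers $2\le m\le\ell\le n$.

\begin{thm*}
Let $\gs$ be an $(n-m)$-tuple of functions from $\lco$, at most $\ell-m$ of which are not indicator functions. Then for all $f_1,\ldots,f_m\in\lco$,
\[
V(f_1,\ldots,f_m,\gs)\ge\left(\min_{0\le k\le m}\frac{\Gamma(1+k\ell/m)}{(\ell!)^{k/m}}\right)\prod_{i=1}^mV(f_i[m],\gs)^{1/m},
\]
where $k$ runs over the integers. The constant is the best possible if and only if $m$ divides $\ell$. It can never be improved by a factor larger than $(1-\frac m{2\ell})^{-1/2}\le\sqrt2$.
\end{thm*}

The case $\ell=m$ covers all the size functionals of \cite{MR}. In this case the constant is optimal for each $\gs$ separately, and a version with multiplicities (Theorem \ref{thm:mult}) contains \eqref{eq:MR}. For $m=n$ we obtain the sharp inequality
\[
V(f_1,\ldots,f_n)\ge\left(\min_{0\le k\le n}\frac{k!}{(n!)^{k/n}}\right)\prod_{i=1}^n\Bigl(\int f_i\Bigr)^{1/n},
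\]
together with its equality cases. The constant here is $e^{-n/e+o(n)}$.

The case $\ell=n$ puts no restriction on $\gs$. It seems to be new even with a worse constant, as \cite{MR} treats only reference functions with homothetic level sets. For $m=2$ it reads as follows.

\begin{thm*}
If $n$ is even, then for all $f_1,\ldots,f_n\in\lco$,
\[
V(f_1,f_1,f_3,\ldots,f_n)\,V(f_2,f_2,f_3,\ldots,f_n)\le\binom n{n/2}V(f_1,f_2,f_3,\ldots,f_n)^2,
\]
and the constant is the best possible.
\end{thm*}

For odd $n$ we do not find the exact constant, but we determine it up to a factor $1+\frac1n$ (Remark \ref{rem:odd}).

Section \ref{sec:BM} is about the Brunn--Minkowski inequality. There we find the exact minimum of $\int f\oplus g$ when $\int f$ and $\int g$ are prescribed:

\begin{thm*}
If $f,g\in\lco$ and $\int f\le\int g$, then
\[
\int f\oplus g\ge\sum_{k=0}^n\binom nk\frac{k!}{(n!)^{k/n}}\Bigl(\int f\Bigr)^{\frac kn}\Bigl(\int g\Bigr)^{\frac{n-k}n},
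\]
and this bound is attained for all values of the two integrals. For any number of functions in $\lco$,
\[
\Bigl(\int f_1\oplus\cdots\oplus f_r\Bigr)^{1/n}\ge e^{-1/e}\sum_{i=1}^r\Bigl(\int f_i\Bigr)^{1/n},
\]
and $e^{-1/e}$ is the best constant that does not depend on $n$.
\end{thm*}

As in \cite{MR}, we apply a classic inequality on each level and are left with a one-dimensional problem. For one function, that problem is solved by a moment inequality going back to Berwald \cite{Be} and Borell \cite{Bo1}. For several functions we need a reverse H\"older inequality, which is proved in section \ref{sec:holder} after some preparations in section \ref{sec:profiles}. Inequalities of this kind are classical for concave functions on an interval (Barnes \cite{Ba}, Borell \cite{Bo2}), and moment comparisons for log-Lipschitz functions were studied by E.~Milman \cite{EM}. We need the exact constant for a product of functions which are only monotone and log-Lipschitz, and we obtain it by translating a minimizer and computing the second variation. Finally, section \ref{sec:alpha} extends the inequalities to $\alpha$-concave functions, for all the negative $\alpha$ for which this is possible.

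\section{Profiles of mixed integrals}\label{sec:profiles}

We use the following facts, all of which can be found in \cite[Chapters 5 and 7]{Sch}. Mixed volumes are multilinear, monotone and satisfy \eqref{eq:AF}. The function $A\mapsto V(A[m],\mathbf C)^{1/m}$ is concave; this is the general Brunn--Minkowski inequality. For bodies with interior points, equality in $V(A,B[n-1])^n\ge\vol(A)\vol(B)^{n-1}$ holds only if they are homothetic. For boxes with sides parallel to the axes, $n!\,V$ is the permanent of the matrix of side lengths.

\begin{defn}
A \emph{size functional of type} $(m,\ell)$ is a map $\Phi(f)=V(f[m],\gs)$, where $\gs\in\lco^{n-m}$ and at least $n-\ell$ entries of $\gs$ are indicator functions.

The \emph{profile} of $V(f_1,\ldots,f_n)$ is the function $s\mapsto V(K_s(f_1),\ldots,K_s(f_n))$ on $(0,\infty)$.

We denote by $\cP_\ell$ the class of functions $a:(0,\infty)\to(0,\infty)$ such that $a(s)$ is non-decreasing and $a(s)/s^\ell$ is non-increasing.
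\end{defn}

\begin{lem}\label{lem:profile}
If at most $\ell$ of the functions $f_1,\ldots,f_n\in\lco$ are not indicators, then the profile of $V(f_1,\ldots,f_n)$ either vanishes identically or belongs to $\cP_\ell$.
\end{lem}

\begin{proof}
Log-concavity means that for $0\le\lambda\le1$,
\begin{equation}\label{eq:concave}
(1-\lambda)K_s(f)+\lambda K_t(f)\subseteq K_{(1-\lambda)s+\lambda t}(f).
\end{equation}
Since $f(0)=1$, it also gives $f(\lambda x)\ge f(x)^\lambda$. Hence $K_s(f)\subseteq K_t(f)\subseteq\frac tsK_s(f)$ whenever $s\le t$. The level sets of an indicator do not depend on $s$, so the profile $a$ satisfies $a(s)\le a(t)\le(t/s)^\ell a(s)$.
\end{proof}

In particular, all our mixed integrals are finite. For a body $L$ containing the origin, put
\[
E_L(x)=e^{-\|x\|_L},\qquad\|x\|_L=\inf\{\lambda>0:\ x\in\lambda L\}.
\]
Then $E_L\in\lco$ and $K_s(E_L)=sL$. If $A$ also contains the origin, then $\one_A\oplus E_L$ has level sets $A+sL$. All our examples will be of this form, and all our constants will be expressed through
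\[
\gamma_\ell(p)=\frac{\Gamma(1+p)}{(\ell!)^{p/\ell}},\qquad0\le p\le\ell.
\]

\begin{lem}\label{lem:gamma}
\begin{enumerate}
\item $\gamma_\ell(0)=\gamma_\ell(\ell)=1$, and $\gamma_\ell(p)<1$ for $0<p<\ell$.
\item $\gamma_\ell(p)\le\gamma_\ell(\ell-p)$ for $0\le p\le\ell/2$.
\item $\gamma_\ell(k)\ge e^{-\ell/e}$ for every integer $0\le k\le\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$. The second derivative of $\log\gamma_\ell$ is $\psi'(1+p)=\sum_{j\ge1}(j+p)^{-2}$, which is positive and decreasing. Positivity gives (1). Monotonicity shows that $\log\gamma_\ell(p)-\log\gamma_\ell(\ell-p)$ is convex on $[0,\ell/2]$, and it vanishes at both ends, which gives (2).

The sequence $h(k)=\log(k!/k^k)$, with $h(0)=0$, is concave, since its differences $-k\log(1+1/k)$ decrease. So $h(k)\ge\frac k\ell h(\ell)$, that is $\gamma_\ell(k)\ge(k/\ell)^k\ge e^{-\ell/e}$.
\end{proof}

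\section{A reverse H\"older inequality}\label{sec:holder}

Under the substitution $A(x)=\log a(e^x)$, the class $\cP_\ell$ becomes the class $\cA$ of Lipschitz functions $A:\R\to\R$ with $0\le A'\le\ell$ almost everywhere. The measure $e^{-s}ds$ becomes $e^{-U(x)}dx$ with $U(x)=e^x-x$. With section \ref{sec:alpha} in mind, we let $\mu=e^{-U}dx$ be any probability measure on $\R$ such that $U\in C^2$, $U''>0$, and
\begin{equation}\label{eq:decay}
(1+e^{\ell x})(1+|U'(x)|)e^{-U(x)}\le Ce^{-\delta|x|}
\end{equation}
for some $C,\delta>0$. Every $A\in\cA$ satisfies $e^{A(x)}\le e^{A(0)}(1+e^{\ell x})$, so \eqref{eq:decay} justifies all the limits and differentiations under the integral sign below. We write
\[
Z(A)=\int e^A\,d\mu,\qquad d\mu_A=\frac{e^A}{Z(A)}\,d\mu.
\]

\begin{thm}\label{thm:holder}
Fix $\theta_1,\ldots,\theta_r\in(0,1)$ with $\sum\theta_i\le1$. The functional
\[
F(A_1,\ldots,A_r)=\log Z\Bigl(\sum_i\theta_iA_i\Bigr)-\sum_i\theta_i\log Z(A_i)
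\]
attains its minimum on $\cA^r$. At every minimizer, each $A_i$ is an affine function of slope $0$ or $\ell$.
\end{thm}

\begin{proof}
Adding constants to the $A_i$ does not change $F$. The set $\{A\in\cA:A(0)=0\}$ is compact under locally uniform convergence, and $F$ is continuous by dominated convergence. So a minimizer $(A_1,\ldots,A_r)$ exists, and we fix one. Put
\[
A=\sum\theta_iA_i\in\cA,\qquad\nu=\mu_A,\qquad\mu_i=\mu_{A_i}.
\]
Let $\rho_i$ be the continuous density of $\mu_i-\nu$, and let $D_i(x)=\int_x^\infty\rho_i$. The function $D_i$ is $C^1$ and integrable, and it tends to $0$ at $\pm\infty$.

\emph{Step 1: the first variation.} For $B\in\cA$, replace $A_i$ by $A_i+\eps(B-A_i)$, where $0\le\eps\le1$. The derivative of $F$ at $\eps=0$ is non-negative, and by Fubini's theorem it equals
\[
-\theta_i\int(B-A_i)\rho_i\,dx=-\theta_i\int(B'-A_i')D_i\,dx.
\]
Choose $B'=\ell\cdot\one_{\{D_i>0\}}$. Then $(B'-A_i')D_i\ge0$, so this product vanishes almost everywhere. In other words,
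\begin{equation}\label{eq:bang}
A_i'=\ell\ \text{ a.e. on }\{D_i>0\},\qquad A_i'=0\ \text{ a.e. on }\{D_i<0\}.
\end{equation}
Also, $\rho_i=-D_i'=0$ almost everywhere on $\{D_i=0\}$, because a zero of $D_i$ at which $D_i'\ne0$ is isolated.

Let $J$ be a connected component of $\{D_i\ne0\}$. Then
\begin{equation}\label{eq:parts}
\int_J\rho_i\,dx=0,\qquad\int_JU'\rho_i\,dx=\int_JU''D_i\,dx.
\end{equation}
Indeed, we integrate by parts, and $D_i$ vanishes at a finite endpoint of $J$. For large $x$ the function $U'$ is positive and increasing, so $|U'(x)D_i(x)|\le\int_x^\infty|U'|\,d(\mu_i+\nu)\to0$. The same argument works at $-\infty$.

By \eqref{eq:bang} and the first identity in \eqref{eq:parts}, $\int A_i'\rho_i\,dx=0$. We may therefore define
\[
q_i=\int A_i'\,d\mu_i=\int A_i'\,d\nu\in[0,\ell].
\]
The second identity, summed over the components, now gives
\begin{equation}\label{eq:cov}
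\begin{split}
\Cov_{\mu_i}(A_i',U')-\Cov_\nu(A_i',U')&=\int(A_i'-q_i)U'\rho_i\,dx\\
&=(\ell-q_i)\int U''D_i^+\,dx+q_i\int U''D_i^-\,dx\ \ge\ 0,
\end{split}
\end{equation}
where $D_i^\pm=\max\{\pm D_i,0\}$.

\emph{Step 2: translations.} The class $\cA$ is invariant under translations. For $B\in\cA$, let $\Psi_B(h)=\log Z(B(\cdot+h))$. Differentiating once and then changing variables, we get
\[
\Psi_B'(h)=\frac{\int B'(x)e^{B(x)-U(x-h)}dx}{\int e^{B(x)-U(x-h)}dx},
\]
and hence $\Psi_B''(0)=\Cov_{\mu_B}(B',U')$. The function $\Psi_A-\sum\theta_i\Psi_{A_i}$ has a minimum at $h=0$, and $A'=\sum\theta_iA_i'$. Therefore
\[
\sum_i\theta_i\bigl[\Cov_\nu(A_i',U')-\Cov_{\mu_i}(A_i',U')\bigr]\ge0.
\]
It follows that \eqref{eq:cov} is an equality for every $i$. Let $N=\{i:\ 0<q_i<\ell\}$. If $i\notin N$, then $A_i$ is affine with slope $q_i\in\{0,\ell\}$. If $i\in N$, then $D_i\equiv0$ since $U''>0$. In this case $\mu_i=\nu$, so $A_i-A$ is constant.

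\emph{Step 3: $N$ is empty.} Put $\theta=\sum_{i\in N}\theta_i$. If $\theta=1$, then all the $A_i$ agree up to constants and $F(A_1,\ldots,A_r)=0$. This is not the minimum, because
\[
F(\ell x,0,\ldots,0)=\log Z(\theta_1\ell x)-\theta_1\log Z(\ell x)<0
\]
by Jensen's inequality.

If $0<\theta<1$, then $(1-\theta)A'=\sum_{i\notin N}\theta_iq_i$, so $A$ is affine. Thus for $i\in N$ the function $A_i$ is affine with slope in $(0,\ell)$, and $A_i+\eps x\in\cA$ for small $\eps$ of either sign. Make this replacement for all $i\in N$ at once. The second derivative of $F$ at $\eps=0$ is $(\theta^2-\theta)\operatorname{Var}_\nu(x)<0$, which contradicts minimality. Hence $\theta=0$.
\end{proof}

Returning to the variable $s$, we obtain:

\begin{cor}\label{cor:holder}
Let $\theta_i$ be as above, and write $\theta_I=\sum_{i\in I}\theta_i$. For all $a_1,\ldots,a_r\in\cP_\ell$,
\[
\int_0^\infty\prod_{i=1}^ra_i^{\theta_i}\,e^{-s}ds\ge\min_{I\subseteq\{1,\ldots,r\}}\gamma_\ell(\ell\theta_I)\cdot\prod_{i=1}^r\Bigl(\int_0^\infty a_i\,e^{-s}ds\Bigr)^{\theta_i}.
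\]
Equality holds if and only if, for some minimizing set $I$, the function $a_i$ is a multiple of $s^\ell$ for $i\in I$ and is constant for $i\notin I$.
\end{cor}

For two ordered functions we can tell in advance which one plays the role of $s^\ell$. This will be needed in section \ref{sec:BM}.

\begin{prop}\label{prop:ordered}
If $a,b\in\cP_\ell$ and $b/a$ is non-decreasing, then for $0\le\theta\le1$,
\[
\int_0^\infty a^{1-\theta}b^\theta e^{-s}ds\ge\gamma_\ell(\ell\theta)\Bigl(\int_0^\infty a\,e^{-s}ds\Bigr)^{1-\theta}\Bigl(\int_0^\infty b\,e^{-s}ds\Bigr)^\theta.
\]
\end{prop}

\begin{proof}
Let $A,B\in\cA$ correspond to $a,b$. For $0\le\lambda\le1$, put
\[
A_\lambda=(1-\lambda)A,\qquad B_\lambda=(1-\lambda)B+\lambda\ell x,\qquad C_\lambda=(1-\theta)A_\lambda+\theta B_\lambda,
\]
and $G(\lambda)=\log Z(C_\lambda)-(1-\theta)\log Z(A_\lambda)-\theta\log Z(B_\lambda)$. The claim is that $G(0)\ge G(1)$. We have
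\[
G'(\lambda)=-(1-\theta)\int A\,d(\mu_{C_\lambda}-\mu_{A_\lambda})-\theta\int(\ell x-B)\,d(\mu_{B_\lambda}-\mu_{C_\lambda}).
\]
Since $B_\lambda-A_\lambda$ is non-decreasing, so are the densities $d\mu_{C_\lambda}/d\mu_{A_\lambda}$ and $d\mu_{B_\lambda}/d\mu_{C_\lambda}$. The functions $A$ and $\ell x-B$ are non-decreasing as well. By Chebyshev's correlation inequality both integrals are non-negative, so $G'\le0$.
\end{proof}

\section{Alexandrov--Fenchel inequalities}\label{sec:AF}

Write $c(m,\ell)=\min\{\gamma_\ell(k\ell/m):\ k=0,1,\ldots,m\}$.

\begin{thm}\label{thm:AF}
Let $\Phi(f)=V(f[m],\gs)$ be a size functional of type $(m,\ell)$. For all $f_1,\ldots,f_m\in\lco$,
\begin{equation}\label{eq:main}
V(f_1,\ldots,f_m,\gs)\ge c(m,\ell)\prod_{i=1}^m\Phi(f_i)^{1/m}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\Phi(f_i)>0$ for all $i$. By Lemma \ref{lem:profile}, the profile $a_i$ of $\Phi(f_i)$ belongs to $\cP_\ell$. By \eqref{eq:AF}, the profile of the left-hand side is at least $\prod a_i^{1/m}$. Now apply Corollary \ref{cor:holder} with all $\theta_i=1/m$.
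\end{proof}

When all the reference functions are indicators, we can take repetitions into account and get a sharp constant for every pattern.

\begin{thm}\label{thm:mult}
Let $\Phi(f)=V(f[m],\gs)$ be of type $(m,m)$, and let $L$ be a body with $0\in L$ and $\Phi(\one_L)>0$. Write $m=m_0+m_1+\cdots+m_r$, with $m_0\ge0$ and $1\le m_i<m$ for $i\ge1$, and put $m_I=\sum_{i\in I}m_i$. Then for all $f_1,\ldots,f_r\in\lco$,
\[
V(\one_L[m_0],f_1[m_1],\ldots,f_r[m_r],\gs)\ge\min_{I\subseteq\{1,\ldots,r\}}\gamma_m(m_I)\cdot\Phi(\one_L)^{\frac{m_0}m}\prod_{i=1}^r\Phi(f_i)^{\frac{m_i}m}.
\]
The constant is the best possible for every $\Phi$ and $L$.

If $\Phi(f)=\int f$ and all $\int f_i>0$, then equality holds if and only if there are a minimizing set $I$ and mutually homothetic bodies $L_i\ni0$, homothetic also to $L$ when $m_0>0$, such that $f_i=E_{L_i}$ for $i\in I$ and $f_i=\one_{L_i}$ for $i\notin I$.
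\end{thm}

\begin{proof}
The profile of $\Phi(\one_L)$ is constant. So the inequality follows as in Theorem \ref{thm:AF}, this time with $\theta_i=m_i/m$. If $I$ is minimizing, $f_i=E_L$ for $i\in I$ and $f_i=\one_L$ for $i\notin I$, then both sides equal $m_I!\,\Phi(\one_L)$. The same computation shows that the functions in the last assertion give equality.

Conversely, suppose that $\Phi(f)=\int f$ and equality holds. By Corollary \ref{cor:holder} there is a minimizing $I$ such that $\vol(K_s(f_i)/s)$ is constant for $i\in I$, and $\vol(K_s(f_i))$ is constant for $i\notin I$. Both families of bodies are nested, and nested bodies of equal positive volume coincide. Hence $f_i=E_{L_i}$ for $i\in I$ and $f_i=\one_{L_i}$ for $i\notin I$, for some bodies $L_i$.

List $L[m_0],L_1[m_1],\ldots,L_r[m_r]$ as $B_1,\ldots,B_n$. Our assumption now says that the two ends of the chain
\[
V(B_1,\ldots,B_n)\ge\prod_{j=2}^nV(B_1,B_j[n-1])^{\frac1{n-1}}\ge\prod_{j=1}^n\vol(B_j)^{\frac1n}
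\]
are equal, where both steps are instances of \eqref{eq:AF}. Thus $V(B_1,B_j[n-1])^n=\vol(B_1)\vol(B_j)^{n-1}$ for every $j$, and $B_j$ is homothetic to $B_1$.
\end{proof}

\begin{example}
Take $\Phi=W_k$, $L=D$, $r=1$ and $m_1=n-j$. Since $W_j(e^{-|x|})=(n-j)!\vol(D)$, Theorem \ref{thm:mult} becomes exactly \eqref{eq:MR}. Notice that $E_B$ is extremal for every ball $B$ containing the origin, centered or not. These functions should be added to the equality cases listed in \cite{MR}.

With $r=2$, $m_0=0$ and Lemma \ref{lem:gamma}(2), we get the sharp form of Minkowski's first inequality:
\[
V(f[n-1],g)\ge\frac1{(n!)^{1/n}}\Bigl(\int f\Bigr)^{\frac{n-1}n}\Bigl(\int g\Bigr)^{\frac1n}.
\]
\end{example}

When $\ell>m$, homothetic examples no longer show that \eqref{eq:main} is sharp. We need one reference tuple $\gs$ which gives some functions a constant profile and others the profile $s^\ell$, while keeping equality in \eqref{eq:AF} on every level. The next example achieves this using equality cases of the degenerate kind studied by Shenfeld and van Handel \cite{SvH}.

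\begin{example}\label{ex:paths}
Write $\ell=p_1+\cdots+p_m$ with integers $p_j\ge1$, and fix $\tau>0$. Label $\ell$ of the coordinate vectors as $e_{j,i}$, where $1\le j\le m$ and $1\le i\le p_j$. Let $\gs$ consist of the indicators of the unit segments in the other $n-\ell$ coordinate directions, together with the $\ell-m$ functions $g_{j,i}$ given by
\[
K_s(g_{j,i})=[0,e_{j,i}]+s[0,e_{j,i+1}],\qquad1\le i<p_j.
\]
Define $f$ and $h$ by
\[
K_s(f)=s\sum_{j=1}^m\tau^{-p_j}[0,e_{j,1}],\qquad K_s(h)=\sum_{j=1}^m[0,e_{j,p_j}].
\]

The profile of $V(f[k],h[m-k],\gs)$ is $1/n!$ times a permanent, so we sum over all ways of assigning distinct coordinate directions to the $n$ boxes. In the $j$-th group of directions, the $g_{j,i}$ use all but one, and the remaining one goes to a copy of $f$ or of $h$. If it goes to $f$, then it is $e_{j,1}$ and every $g_{j,i}$ must take $e_{j,i+1}$, so the group contributes $(s/\tau)^{p_j}$. If it goes to $h$, then every $g_{j,i}$ must take $e_{j,i}$, and the group contributes $1$. Hence the profile is
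\[
\frac{k!\,(m-k)!}{n!}\sum_{|J|=k}(s/\tau)^{p_J}=\frac{m!}{n!}\,\E(s/\tau)^{p_J},
\]
where $p_J=\sum_{j\in J}p_j$ and $J$ is a uniformly random $k$-element subset of $\{1,\ldots,m\}$. Putting $\kappa=k\ell/m=\E p_J$ and integrating, we find
\begin{equation}\label{eq:ratio}
\frac{V(f[k],h[m-k],\gs)}{\Phi(f)^{k/m}\,\Phi(h)^{1-k/m}}=\frac{\E\bigl[p_J!\,\tau^{\kappa-p_J}\bigr]}{(\ell!)^{k/m}}.
\end{equation}
These functions have lower-dimensional supports. This is not essential: adding $\one_{\eps D}$ to each of them changes the ratio arbitrarily little.
\end{example}

\begin{thm}\label{thm:optimal}
Fix $2\le m\le\ell\le n$. Let $c^*$ be the largest number that can replace $c(m,\ell)$ in \eqref{eq:main} for all size functionals of type $(m,\ell)$. Then
\[
c(m,\ell)\le c^*\le\Bigl(1-\frac m{2\ell}\Bigr)^{-1/2}c(m,\ell),
\]
and $c^*=c(m,\ell)$ if and only if $m$ divides $\ell$.
\end{thm}

\begin{proof}
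Choose $k$ with $c(m,\ell)=\gamma_\ell(\kappa)$, where $\kappa=k\ell/m$. By Lemma \ref{lem:gamma}(1), $0<k<m$. If $m$ divides $\ell$, take all $p_j=\ell/m$ in Example \ref{ex:paths}. Then $p_J=\kappa$, and \eqref{eq:ratio} equals $c(m,\ell)$.

In general, take $p_j\in\{\lfloor\ell/m\rfloor,\lceil\ell/m\rceil\}$ and $\log\tau=\psi(1+\kappa)$. Since $\psi'(1+y)\le1/y$, Taylor's formula gives, for $x>-\kappa$,
\[
\log\frac{\Gamma(1+\kappa+x)}{\Gamma(1+\kappa)\tau^x}\le\int_\kappa^{\kappa+x}\frac{\kappa+x-y}y\,dy=(\kappa+x)\log\Bigl(1+\frac x\kappa\Bigr)-x\le\frac{x^2}\kappa.
\]
So \eqref{eq:ratio} is at most $c(m,\ell)\,\E e^{X^2/\kappa}$, where $X=p_J-\kappa$. Now $X$ is the centered sum of $k$ samples, drawn without replacement, from numbers lying in an interval of length $1$. For such sums Hoeffding \cite[Theorem 4 and the proof of Theorem 2]{Ho} showed that $\E e^{yX}\le e^{ky^2/8}$ for all real $y$. With an independent standard Gaussian $\xi$, we get
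\[
\E e^{X^2/\kappa}=\E e^{\sqrt{2/\kappa}\,\xi X}\le\E e^{k\xi^2/(4\kappa)}=\Bigl(1-\frac m{2\ell}\Bigr)^{-1/2}.
\]

It remains to prove that $c^*=c(m,\ell)$ forces $m$ to divide $\ell$. Take a sequence $(f_1^N,\ldots,f_m^N,\gs^N)$ for which the ratio of the two sides of \eqref{eq:main} tends to $1$. Let $a_i^N$ be the profile of $V(f_i^N[m],\gs^N)$, and let $b^N$ be the profile of the left-hand side. Replacing $f_i^N$ by a homothet, we may assume that $a_i^N(1)=1$. Along a subsequence, $a_i^N\to a_i\in\cP_\ell$ locally uniformly.

By dominated convergence the $a_i$ give equality in Corollary \ref{cor:holder}. So each $a_i$ is $s^\ell$ or $1$, and both possibilities occur because $c(m,\ell)<1$. Say $a_1=s^\ell$ and $a_2=1$. Moreover, the non-negative function $b^N-\prod(a_i^N)^{1/m}$ tends to $0$ in $L^1(e^{-s}ds)$. As the $b^N$ are monotone and $\prod a_i^{1/m}$ is continuous, $b^N\to\prod a_i^{1/m}$ pointwise.

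Let $w_j^N$ be the profile of $V(f_1^N,f_j^N[m-1],\gs^N)$. By \eqref{eq:AF},
\[
b^N\ge\prod_{j=2}^m(w_j^N)^{\frac1{m-1}},\qquad w_j^N\ge(a_1^N)^{\frac1m}(a_j^N)^{\frac{m-1}m}.
\]
The resulting lower bound for $b^N$ has the same limit as $b^N$. Hence each $w_j^N$ has the same limit as its own lower bound, and in particular $w_2^N(s)\to s^{\ell/m}$ for every $s>0$.

We now show that $s^{\ell/m}$ is also a limit of polynomials of bounded degree. Choose $\eps=\eps_N\to0$ so slowly that $a_2^N(\eps)\to1$ and $\eps^\ell a_1^N(1/\eps)\to1$. In the mixed volume $w_2^N(s)$, leave $n-\ell$ level sets of indicators from $\gs^N$ as they are. Replace each of the other $\ell$ level sets $K_s(h)$ by
\[
P_s(h)=K_\eps(h)+s\eps K_{1/\eps}(h).
\]
The result is a polynomial $Q^N(s)$ of degree at most $\ell$. When $s\eps<1$, \eqref{eq:concave} gives $(1-s\eps)P_s(h)\subseteq K_{s+\eps}(h)$. Together with Lemma \ref{lem:profile} this yields
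\[
Q^N(s)\le(1-s\eps)^{-\ell}(1+\eps/s)^\ell\,w_2^N(s)\longrightarrow s^{\ell/m}.
\]
On the other hand, $P_s(h)$ contains both of its summands. By \eqref{eq:AF} and monotonicity,
\[
Q^N(s)\ge\bigl((s\eps)^\ell a_1^N(1/\eps)\bigr)^{\frac1m}a_2^N(\eps)^{\frac{m-1}m}\longrightarrow s^{\ell/m}.
\]
A pointwise limit on $(0,\infty)$ of polynomials of degree at most $\ell$ is a polynomial. Therefore $\ell/m$ is an integer.
\end{proof}

\begin{rem}\label{rem:odd}
Let $C_n$ be the smallest constant such that
\[
V(f_1,f_1,\gs)\,V(f_2,f_2,\gs)\le C_nV(f_1,f_2,\gs)^2
\]
for all functions in $\lco$. Since $c(2,n)^{-2}=n!/\Gamma(1+n/2)^2$, we have proved that $C_n=\binom n{n/2}$ for even $n$. By contrast, if $\gs$ consists of indicators then the best constant is $c(2,2)^{-2}=2$ in every dimension.

For $n=2r+1$, use \eqref{eq:ratio} with $k=1$, $(p_1,p_2)=(r,r+1)$ and $\tau=r+1$. Combined with Theorem \ref{thm:optimal}, this gives
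\[
\binom nr\le C_n<\frac{n!}{\Gamma(1+n/2)^2}\le\Bigl(1+\frac1n\Bigr)\binom nr,
\]
where the last step follows from $\Gamma(r+1)^2\le\Gamma(r+\frac12)\Gamma(r+\frac32)$. We expect that $C_n=\binom nr$, but we have not proved it.
\end{rem}

\section{Brunn--Minkowski inequalities}\label{sec:BM}

Throughout this section $\Phi$ is a size functional of type $(m,m)$ which is not identically zero. One could expand $\Phi(f\oplus g)$ and apply Theorem \ref{thm:mult} to each term. The result is not sharp, since the extremal pairs for different terms are incompatible. Instead, we decompose the profiles into pieces to which Proposition \ref{prop:ordered} applies.

For $t\in[0,\infty]$, define $u_t:(0,\infty)\to(0,\infty)$ as follows. We take $u_0=1$, and for $t>0$ we let $u_t$ be the multiple of $\min\{s,t\}$ with $\int_0^\infty u_t^me^{-s}ds=1$. Then $u_t^m\in\cP_m$, and $u_{t'}/u_t$ is non-decreasing whenever $t\le t'$.

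\begin{lem}\label{lem:mixture}
Let $u$ be a positive, non-decreasing, concave function on $(0,\infty)$ with $\int_0^\infty u^me^{-s}ds=1$. Then $u^m=\int u_t^m\,dP(t)$ for some probability measure $P$ on $[0,\infty]$.
\end{lem}

\begin{proof}
Let $u'$ be the right derivative of $u$. The function $(u(s)/s)^{m-1}u'(s)$ is non-negative, non-increasing and right continuous. So it equals $\sigma((s,\infty])$ for some measure $\sigma$ on $(0,\infty]$. Multiplying by $ms^{m-1}$ and integrating, we get
\[
u(s)^m=u(0^+)^m+\int\min\{s,t\}^m\,d\sigma(t).
\]
Thus $u^m=\int u_t^m\,dP(t)$ for a positive measure $P$. Integration against $e^{-s}ds$ shows that $P$ has mass $1$.
\end{proof}

\begin{thm}\label{thm:BM}
Let $f,g\in\lco$, and put $a=\Phi(f)^{1/m}$ and $b=\Phi(g)^{1/m}$. If $a\le b$, then
\[
\Phi(f\oplus g)\ge B_m(a,b):=\sum_{k=0}^m\binom mk\gamma_m(k)\,a^kb^{m-k}.
\]
For all $0\le a\le b$, equality is attained by a pair $f=E_{\lambda L}$, $g=\one_{\lambda'L}$, where $L\ni0$ is any body with $\Phi(\one_L)>0$.
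\end{thm}

\begin{proof}
If $a=0$, the claim follows from $f\oplus g\ge g$. Otherwise, write the profiles of $\Phi(f)$ and $\Phi(g)$ as $(au)^m$ and $(bv)^m$. By \eqref{eq:concave} and the general Brunn--Minkowski inequality, $u$ and $v$ satisfy the assumptions of Lemma \ref{lem:mixture}, and the profile of $\Phi(f\oplus g)$ is at least $(au+bv)^m$.

Let $P$ and $Q$ be the measures that represent $u$ and $v$. For each fixed $s$, the triangle inequality in $L^m(P\otimes Q)$ gives
\[
\bigl(au(s)+bv(s)\bigr)^m\ge\iint\bigl(au_t(s)+bu_{t'}(s)\bigr)^m\,dP(t)\,dQ(t').
\]
Expand the power and apply Proposition \ref{prop:ordered} to each term. We obtain
\[
\int_0^\infty(au_t+bu_{t'})^me^{-s}ds\ge\begin{cases}B_m(a,b)&t\ge t',\\B_m(b,a)&t\le t'.\end{cases}
\]
Hence $\Phi(f\oplus g)\ge\min\{B_m(a,b),B_m(b,a)\}$. By Lemma \ref{lem:gamma}(2),
\[
B_m(a,b)-B_m(b,a)=\sum_{k<m/2}\binom mk\bigl(\gamma_m(k)-\gamma_m(m-k)\bigr)\bigl(a^kb^{m-k}-a^{m-k}b^k\bigr)\le0,
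\]
which proves the inequality.

Finally, scale $L$ so that $\Phi(\one_L)=1$, and take $\lambda=a/(m!)^{1/m}$ and $\lambda'=b$. Then $\Phi(f)=a^m$, $\Phi(g)=b^m$, and
\begin{equation}\label{eq:attained}
\Phi(f\oplus g)=\int_0^\infty\Bigl(b+\frac{as}{(m!)^{1/m}}\Bigr)^me^{-s}ds=B_m(a,b).\qedhere
\end{equation}
\end{proof}

\begin{cor}\label{cor:BM}
For all $f_1,\ldots,f_r\in\lco$,
\[
\Phi(f_1\oplus\cdots\oplus f_r)^{1/m}\ge c(m,m)^{1/m}\sum_{i=1}^r\Phi(f_i)^{1/m}\ge e^{-1/e}\sum_{i=1}^r\Phi(f_i)^{1/m}.
\]
No constant larger than $e^{-1/e}$ works for all $m$, even for $r=2$ and $\Phi(f)=\int f$. In particular, $c(m,m)^{1/m}\to e^{-1/e}$.
\end{cor}

\begin{proof}
Expand $\Phi(f_1\oplus\cdots\oplus f_r)$ by multilinearity, apply Theorem \ref{thm:AF} to every term, and then use Lemma \ref{lem:gamma}(3).

For optimality, take $a=1/e$ and $b=1-1/e$ in \eqref{eq:attained}. Since $(m!)^{1/m}\ge m/e$,
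\[
B_m(a,b)\le\int_0^\infty\Bigl(b+\frac sm\Bigr)^me^{-s}ds=\int_{mb}^\infty\Bigl(\frac zm\Bigr)^me^{mb-z}dz\le\frac{m!}{m^m}\,e^{mb}.
\]
The $m$-th root of the right-hand side tends to $e^{b-1}=e^{-1/e}$, while $a+b=1$.
\end{proof}

\section{Extension to $\alpha$-concave functions}\label{sec:alpha}

Fix $\alpha<0$ and put $\beta=-1/\alpha$. As in \cite{MR2}, a geometric $\alpha$-concave function is a function $f=(1+\varphi/\beta)^{-\beta}$, where $\varphi:\R^n\to[0,\infty]$ is convex and lower semicontinuous, $\varphi(0)=0$, and $\varphi\to\infty$ at infinity. This class grows as $\alpha$ decreases. We now write $K_s(f)=\{\varphi\le s\}$ and $E_L=(1+\|x\|_L/\beta)^{-\beta}$. The mixed integral is then given by \eqref{eq:mixed}, with $e^{-s}$ replaced by $(1+s/\beta)^{-\beta-1}$. The moments of this weight are
\[
M(p)=\frac{\beta^p\,\Gamma(1+p)\,\Gamma(\beta-p)}{\Gamma(\beta)},\qquad0\le p<\beta.
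\]

\begin{thm}
Let $2\le m\le\ell\le n$, and let all the functions involved be geometric and $\alpha$-concave.
\begin{enumerate}
\item If $-1/\ell<\alpha<0$, then Theorem \ref{thm:AF} holds with $\gamma_\ell(p)$ replaced by $M(p)/M(\ell)^{p/\ell}$. The constant is the best possible if and only if $m$ divides $\ell$.
\item If $-1/m<\alpha<0$, then Theorem \ref{thm:mult} holds with the same replacement. The resulting bound $\Phi(f\oplus g)\ge\min\{B_m(a,b),B_m(b,a)\}$ also holds, and is attained for all $a,b\ge0$.
\item If $\alpha\le-1/\ell$, then \eqref{eq:main} does not hold with any positive constant.
\end{enumerate}
\end{thm}

\begin{proof}
The inclusion \eqref{eq:concave} and Lemma \ref{lem:profile} use only that $\varphi$ is convex and $\varphi(0)=0$. In the variable $x=\log s$, the new weight is $e^{-U}dx$ with
\[
U(x)=(\beta+1)\log(1+e^x/\beta)-x.
\]
Here $U''>0$, the derivative $U'$ is bounded, and \eqref{eq:decay} holds when $\beta>\ell$. So Theorem \ref{thm:holder} and the proof of Proposition \ref{prop:ordered} apply. The remaining arguments for (1) and (2) use the weight only through its moments, and go through with $\Gamma(1+p)$ replaced by $M(p)$.

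For (3) it is enough to treat $\alpha=-1/\ell$. Use Example \ref{ex:paths} with $k=1$ and $\tau=1$, replacing $s$ by $\min\{s,T\}$ in all the level sets. These are still level sets of geometric $\alpha$-concave functions. As $T\to\infty$, the mixed integral $V(f,h[m-1],\gs)$ stays bounded, since every $p_j<\ell=\beta$. Meanwhile $\Phi(h)=m!/n!$, and $\Phi(f)\to\infty$ because the $\ell$-th moment of the weight diverges.
\end{proof}

\end{document}
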